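\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\aleq}{\lesssim}

\title[$\epsilon$-regularity via Hardy's inequality]{Epsilon-regularity for free boundary $p$-harmonic maps via Hardy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

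\begin{document}

\begin{abstract}
We give a short proof of the $\epsilon$-regularity theorem of Mazowiecka, Rodiac, and Schikorra for $p$-harmonic maps, $p\geq 2$, whose boundary values are free to move on a round sphere.

We integrate the current $(u\cdot\nabla u,\,u\wedge\nabla u)$ in the normal direction. By the one-dimensional Hardy inequalities, the resulting map almost solves the $p$-Laplace system with homogeneous Dirichlet and Neumann conditions. A single comparison estimate then gives the H\"older continuity of both $u$ and $\nabla u$, for all $p\geq2$ at once. The only regularity theorem we use is Uhlenbeck's interior estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The half-harmonic maps of Da Lio and Rivi\`ere \cite{DR} are the traces of harmonic maps with a free boundary, see \cite{MS}. This note concerns the corresponding free boundary problem for the $p$-energy. Let $D\subset\R^n$ be a smooth, bounded domain and let $p\geq 2$. Critical points of $\int_D|\nabla u|^p$ among maps $u\colon D\to\R^N$ with trace in the unit sphere formally solve
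\begin{equation}\label{eq:system}
\begin{cases}
\dv(|\nabla u|^{p-2}\nabla u)=0 &\text{in }D,\\
|\nabla u|^{p-2}\partial_\nu u\perp T_u\Sph^{N-1} &\text{on }\partial D,\\
|u|=1&\text{on }\partial D.
\end{cases}
\end{equation}
We use the notion of solution from \cite[Definition 1.1]{MRS}.

\begin{definition}\label{def:solution}
A map $u\in W^{1,p}(D,\R^N)$ is a \emph{solution} to \eqref{eq:system} if $|u|=1$ a.e.\ on $\partial D$ and
\begin{equation}\label{eq:weak}
\int_D|\nabla u|^{p-2}\nabla u\cdot\nabla\phi=0
\end{equation}
for every $\phi\in W^{1,p}(D,\R^N)$ with $\phi\cdot u=0$ a.e.\ on $\partial D$.
\end{definition}

Solutions are regular inside $D$ by the work of Uhlenbeck \cite{U}. At the boundary, minimizers were studied by Duzaar and Gastel \cite{DG} and M\"uller \cite{Mu}, and the case $p=2$ by Scheven \cite{Sch} and Schikorra \cite{S}. For general solutions and all $p\geq2$, Mazowiecka, Rodiac, and Schikorra obtained the following result \cite[Theorem 1.2]{MRS}. Our purpose is to give it a simpler proof. The dimension $N$ is fixed throughout and, as in \cite{MRS}, dependence on it is not displayed.

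\begin{theorem}[$\epsilon$-regularity]\label{th:main}
For every smooth, bounded domain $D\subset\R^n$ and every $p\geq2$ there are positive constants $\epsilon$, $\alpha$, $C$, depending only on $p$, $n$, $D$, with the following property. Let $u$ be a solution to \eqref{eq:system}, let $x_0\in\overline D$ and $R>0$, and suppose that
\begin{equation}\label{eq:small}
\Lambda^p:=\sup_{|y_0-x_0|<R}\ \sup_{\rho<R}\ \rho^{p-n}\int_{B(y_0,\rho)\cap D}|\nabla u|^p<\epsilon .
\end{equation}
Then $u$ and $\nabla u$ are H\"older continuous on $K:=B(x_0,R/2)\cap\overline D$. For all $x,y\in K$,
\begin{equation}\label{eq:maingrad}
|\nabla u(x)|\leq CR^{-1}\Lambda,\qquad |\nabla u(x)-\nabla u(y)|\leq CR^{-1-\alpha}\Lambda\,|x-y|^\alpha,
\end{equation}
and on each connected component of $K$,
\begin{equation}\label{eq:mainu}
|u(x)-u(y)|\leq CR^{-\alpha}\Lambda\,|x-y|^\alpha .
\end{equation}
\end{theorem}

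\begin{remark}
The statement in \cite{MRS} does not mention components. The argument there is carried out for radii below a threshold depending on $D$ (see Propositions 2.1 and 4.2 and Lemma 5.1 of that paper). For small radii $K$ is connected, so \eqref{eq:mainu} holds on all of $K$. The same is true for every $R$ if $D$ is convex. Between two different components of $K$, estimate \eqref{eq:mainu} with $\Lambda=0$ would be a unique continuation statement for the $p$-Laplace system. This is neither proved in \cite{MRS} nor claimed here.
\end{remark}

If $p\geq n$, then \eqref{eq:small} holds at every point once $R$ is small. This gives the following.

\begin{corollary}
For $p\geq n$ every solution to \eqref{eq:system} belongs to $C^{1,\alpha}(\overline D,\R^N)$.
\end{corollary}

For $p<n$, Theorem~\ref{th:main} and a monotonicity formula yield partial regularity of stationary solutions, see \cite[Section 6]{MRS}.

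The proof of Theorem~\ref{th:main} in \cite{MRS} has four stages. Growth estimates are derived from a Hodge decomposition and the div-curl theorem of \cite{CLMS}, combined with Hardy--BMO duality. The map is then continued across the boundary by inversion in the sphere, following \cite{Sch}. For $p<n$, a blow-up argument gives its H\"older continuity. Finally, the regularity of the gradient is taken from Hardt and Lin \cite{HL}. The later version in \cite{MMR}, which is uniform for $p$ close to $n$, also rests on the div-curl theorem and this reflection.

We replace all four stages by one comparison estimate. Consider a flat boundary $\{x_n=0\}$ and the current
\[
F=(u\cdot\nabla u,\ u\wedge\nabla u).
\]
By Lagrange's identity $|F|=|u|\,|\nabla u|$, and $|u|$ is close to $1$. The first component of $F$ is the gradient of a function vanishing on the boundary. The second, multiplied by $|\nabla u|^{p-2}$, is divergence free and has no flux through the boundary. So $F$ satisfies linear boundary conditions, and the main obstacle is that $u\wedge\nabla u$ is not a gradient. Its curl, however, is of size $|\nabla u|^2$. Since $u$ is $p$-harmonic inside $D$, the interior estimate and \eqref{eq:small} give
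\[
|\nabla u|^2\aleq \Lambda\,\frac{|\nabla u|}{x_n}.
\]
If we integrate $F$ along vertical lines \emph{towards} the boundary, Hardy's inequality turns this bound into a small error in $L^p$. Hence $F$ is close to the gradient of a $p$-harmonic map, which extends across the boundary by odd and even reflection.

Several ingredients are borrowed. The conservation law for $u\wedge\nabla u$ goes back to Shatah \cite{Sh}, and its use in regularity theory to H\'elein \cite{H}. Its validity up to the free boundary, the role of $|u|^2-1$, the closeness of $u$ to the sphere, and the view of \eqref{eq:system} as a mixed Dirichlet--Neumann problem all appear in \cite{MRS}. We prove what we need of these facts. An interior gradient bound was combined with Hardy's inequality by Wang \cite{W} to prove uniqueness for the harmonic map flow, and Hardy's inequality is used for energy convexity at a free boundary in \cite{LP,LSZ}. For interior regularity of maps into spheres, Hardy--BMO duality was avoided by different means by Chang, Wang, and Yang \cite{CWY}, see also \cite{DF}. Reflection under homogeneous boundary conditions is classical, cf.\ \cite{Ha}, and so is the two-step iteration of Section~\ref{s:growth}, cf.\ \cite{G,Ma}. What appears to be new is the approximate potential for $F$ and the comparison argument built on it.

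The paper is organized as follows. Section~\ref{s:comparison} contains the comparison estimate. In Section~\ref{s:growth} we iterate it, and in Section~\ref{s:proof} we deduce Theorem~\ref{th:main}.

\textbf{Notation.} We write $y=(y',y_n)$, $U^+=U\cap\{y_n>0\}$, and $D(x,r)=D\cap B(x,r)$. The mean of $f$ over $U$ is $(f)_U$. Repeated indices are summed, and $X\aleq Y$ means $X\leq CY$ with $C=C(p,n,D)$. For a solution $u$ we set
\[
E(x,r):=\Big(r^{p-n}\int_{D(x,r)}|\nabla u|^p\Big)^{1/p}.
\]
For matrices we put $A(P):=|P|^{p-2}P$. Since $p\geq2$, we have the elementary inequalities
\begin{equation}\label{eq:A}
\begin{split}
|A(P)-A(Q)|&\aleq(|P|+|Q|)^{p-2}|P-Q|,\\
|P-Q|^p&\aleq\big(A(P)-A(Q)\big)\cdot(P-Q).
\end{split}
\end{equation}

\section{The comparison estimate}\label{s:comparison}

Apart from basic facts about Sobolev spaces we use two known results. The first is Uhlenbeck's interior estimate \cite{U}. For the scale invariant form below see \cite[Theorem 2.6]{BCDKS} and \cite[(18)]{GWZ}.

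\begin{theorem}[Uhlenbeck]\label{th:U}
There are $\beta\in(0,1)$ and $C>0$, depending only on $n$, $m$, $p$, such that every weak solution $h\in W^{1,p}(B(x,r),\R^m)$ to $\dv A(\nabla h)=0$ is of class $C^1$ and satisfies
\[
\sup_{B(x,r/2)}|\nabla h|+r^\beta[\nabla h]_{C^\beta(B(x,r/2))}\leq C\Big(r^{-n}\int_{B(x,r)}|\nabla h|^p\Big)^{1/p}.
\]
\end{theorem}

We fix a $\beta$ that works for both $m=N$ and $m=1+N(N-1)/2$. The second result is the pair of Hardy inequalities \cite[Theorems 327 and 328]{HLP}: for $f\in L^p(0,1)$,
\begin{align}
\Big\|\,t\mapsto\frac1t\int_0^t f(\xi)\,d\xi\,\Big\|_{L^p(0,1)}&\leq \frac{p}{p-1}\,\|f\|_{L^p(0,1)},\label{eq:hardy1}\\
\Big\|\,t\mapsto\int_t^1 \frac{f(\xi)}{\xi}\,d\xi\,\Big\|_{L^p(0,1)}&\leq p\,\|f\|_{L^p(0,1)}.\label{eq:hardy2}
\end{align}

The main result of this section says that, at every scale, $\nabla u$ is close to a H\"older continuous field.

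\begin{proposition}[Comparison estimate]\label{pr:comparison}
Let $\kappa:=1/200$. There is $R_0=R_0(D)\in(0,1]$ with the following property. Let $u$ be a solution to \eqref{eq:system}, let $x\in\overline D$, $r\in(0,R_0]$, $\lambda\in(0,1]$, and assume that
\begin{equation}\label{eq:lambda}
E(y,\rho)\leq\lambda\qquad\text{for all }y\in\overline D\cap B(x,r)\text{ and }0<\rho\leq r.
\end{equation}
Then there is $G\colon B(x,\kappa r)\to\R^{N\times n}$ such that
\begin{gather}
\sup|G|+r^\beta[G]_{C^\beta}\aleq r^{-1}E(x,r),\label{eq:G1}\\
\Big(r^{p-n}\int_{D(x,\kappa r)}|\nabla u-G|^p\Big)^{1/p}\aleq(\lambda+r)^{\frac1{p-1}}E(x,r).\label{eq:G2}
\end{gather}
\end{proposition}

If $\dist(x,\partial D)\geq2\kappa r$, we take $G=\nabla u$ and apply Theorem~\ref{th:U}. For the rest of this section we assume that $\dist(x,\partial D)<2\kappa r$, and we abbreviate
\[
E:=E(x,r),\qquad \delta:=\lambda+r\leq 2,\qquad s:=r/10 .
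\]

We first flatten the boundary. After a rigid motion, $0$ is a point of $\partial D$ nearest to $x$, and $D(0,r)$ is the part of $B(0,r)$ above the graph of a function $\gamma$ with $\gamma(0)=0$, $\nabla\gamma(0)=0$, $|\nabla^2\gamma|\aleq1$. Put
\[
\Phi(y):=\big(sy',\,sy_n+\gamma(sy')\big),\qquad J:=s(\nabla\Phi)^{-1},\qquad y\in B(0,5).
\]
Then $\det\nabla\Phi=s^n$ and $|J-I|\aleq r$, and $\Phi(y)\in D$ exactly when $y_n>0$. We choose $R_0$ so small that $|\nabla\gamma|\leq1/10$ on $\{|x'|\leq r\}$. Then
\begin{equation}\label{eq:balls}
B(\Phi(y),s\rho/2)\subset\Phi(B(y,\rho))\subset B(\Phi(y),3s\rho/2)\qquad\text{if }B(y,\rho)\subset B(0,5).
\end{equation}
In particular, $\Phi(B(0,5))\subset B(x,r)$ and $B(x,\kappa r)\subset\Phi(B(0,1/2))$.

We work with $v:=u\circ\Phi\in C^1(B^+(0,5),\R^N)$ and the cylinder
\[
Z:=\{|y'|<1,\ |y_n|<1\},\qquad T:=Z\cap\{y_n=0\}.
\]
Let $\|\cdot\|$ denote the norm of $L^p(Z^+)$. Since $s\,\nabla u\circ\Phi=\nabla v\,J$, we have $\|\nabla v\|\aleq E$. Changing variables in \eqref{eq:weak} gives
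\begin{equation}\label{eq:flat}
\int_{Z^+}a^{kl}\,\partial_kv\cdot\partial_l\phi=0,\qquad a:=|\nabla v\,J|^{p-2}JJ^{\mathsf T},
\end{equation}
for all $\phi\in W^{1,p}(Z^+,\R^N)$ with $\phi=0$ on $\partial Z^+\setminus T$ and $\phi\cdot v=0$ on $T$. All we need about the matrix $a$ is that it is symmetric and that
\begin{equation}\label{eq:a}
\big|a-|\nabla v|^{p-2}I\big|\aleq r\,|\nabla v|^{p-2}.
\end{equation}

The assumption \eqref{eq:lambda} enters only through the following pointwise bounds.

\begin{lemma}\label{la:pointwise}
Let $q:=v(0,1)$. For $y\in Z^+$ we have
\begin{gather}
y_n|\nabla v(y)|\aleq\lambda,\qquad |\nabla v(y',1)|\aleq E,\label{eq:pw1}\\
\big||v(y)|-1\big|\aleq\lambda,\qquad |v(y)-q|\aleq\lambda\,(1+|\log y_n|).\label{eq:pw2}
\end{gather}
In particular, $|v|\aleq1$ in $Z^+$ and $|q|\aleq 1$.
\end{lemma}

\begin{proof}
Let $|y'|\leq2$ and $0<y_n\leq1$. By \eqref{eq:balls}, the ball $B(\Phi(y),sy_n/2)$ lies in $D(x,r)$. Theorem~\ref{th:U} on this ball gives
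\[
y_n|\nabla v(y)|\aleq E(\Phi(y),sy_n/2).
\]
The right-hand side is at most $\lambda$, and it is $\aleq E$ if $y_n=1$. This proves \eqref{eq:pw1}, even for $|y'|\leq2$. Integrating along the segments from $(0,1)$ to $(y',1)$ and from there to $y$, we get the second bound in \eqref{eq:pw2}.

Now let $y\in Z^+$. For a.e.\ $\zeta\in\R^{n-1}$ with $|\zeta-y'|<y_n$, the map $v(\zeta,\cdot)$ is absolutely continuous on $[0,1]$ and $|v(\zeta,0)|=1$. Thus
\[
\big||v(y)|-1\big|\leq|v(y)-v(\zeta,y_n)|+\int_0^{y_n}|\partial_nv(\zeta,t)|\,dt .
\]
The first term is $\aleq\lambda$ by the gradient bound just proved. By H\"older's inequality and \eqref{eq:balls}, the average of the second term over $\zeta$ is
\[
\aleq y_n^{1-n}\int_{B^+(y,2y_n)}|\nabla v|\aleq E(\Phi(y),3sy_n)\leq\lambda.\qedhere
\]
\end{proof}

Next we introduce the current. Let $V:=\R\times\R^{N(N-1)/2}$, with elements written as $\psi=(\psi^0,\psi^1)$. For $b\in\R^N$ define the linear map $L_b\colon\R^N\to V$ by
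\[
L_b\,\xi:=(b\cdot\xi,\ b\wedge\xi),\qquad b\wedge\xi:=(b^i\xi^j-b^j\xi^i)_{i<j}.
\]
It depends linearly on $b$. Lagrange's identity says that $|L_b\,\xi|=|b|\,|\xi|$, or equivalently $L_b^{\mathsf T}L_b=|b|^2I$. We set
\[
F:=L_v\nabla v,\qquad\text{that is,}\qquad F_k=(v\cdot\partial_kv,\ v\wedge\partial_kv),\quad k=1,\dots,n,
\]
so that $|F|=|v|\,|\nabla v|$. The key observation is that $F$ is almost a gradient.

\begin{lemma}\label{la:potential}
Define $W=(W^0,W^1)\colon Z^+\to V$ by
\[
W^0:=\tfrac12\big(|v|^2-1\big),\qquad W^1(y):=q\wedge v(y',1)-\int_{y_n}^1(v\wedge\partial_nv)(y',t)\,dt .
\]
Then $W\in W^{1,p}(Z^+,V)$, $W^0=0$ on $T$, and
\[
\|\nabla W-F\|\aleq\lambda E .
\]
In particular, $\|\nabla W\|\aleq E$.
\end{lemma}

\begin{proof}
Clearly $W^0=0$ on $T$, $\nabla W^0=v\cdot\nabla v$, and $\partial_nW^1=v\wedge\partial_nv$. For $j<n$, the identity
\[
\partial_j(v\wedge\partial_nv)=\partial_n(v\wedge\partial_jv)+2\,\partial_jv\wedge\partial_nv
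\]
gives
\[
(\partial_jW^1-v\wedge\partial_jv)(y)=\big((q-v)\wedge\partial_jv\big)(y',1)-2\int_{y_n}^1(\partial_jv\wedge\partial_nv)(y',t)\,dt .
\]
This computation is for smooth $v$. The resulting formula involves only first derivatives of $v$, away from $T$, so it extends to our $C^1$ map by mollification. Lemma~\ref{la:pointwise} now yields
\[
|\nabla W-F|(y)\aleq\lambda E+\lambda\int_{y_n}^1\frac{|\nabla v(y',t)|}{t}\,dt .
\]
Applying \eqref{eq:hardy2} on each vertical line, we get $\|\nabla W-F\|\aleq\lambda E$. Finally, $W\in L^p(Z^+)$ because $|W|\aleq1+|\log y_n|$.
\end{proof}

The map $W$ is almost $p$-harmonic, with a Dirichlet condition on $T$ for $W^0$ and a Neumann condition for $W^1$.

\begin{lemma}\label{la:equation}
Let $\psi\in W^{1,p}(Z^+,V)$ satisfy $\psi=0$ on $\partial Z^+\setminus T$ and $\psi^0=0$ on $T$. Then
\[
\Big|\int_{Z^+}A(\nabla W)\cdot\nabla\psi\Big|\aleq\delta\,E^{p-1}\|\nabla\psi\| .
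\]
\end{lemma}

\begin{proof}
By truncating its components we may assume that $\psi$ is bounded. Then $\phi:=L_v^{\mathsf T}\psi$ belongs to $W^{1,p}(Z^+,\R^N)$. It is admissible in \eqref{eq:flat}, because $\phi\cdot v=\psi\cdot L_vv=\psi^0|v|^2=0$ on $T$. We compute
\[
\partial_kv\cdot\partial_l\phi=F_k\cdot\partial_l\psi+(\partial_lv\cdot\partial_kv)\,\psi^0+(\partial_lv\wedge\partial_kv)\cdot\psi^1 .
\]
The last term is antisymmetric in $k,l$, while $a$ is symmetric. So \eqref{eq:flat} becomes
\[
\int_{Z^+}a^{kl}F_k\cdot\partial_l\psi=-\int_{Z^+}a^{kl}(\partial_kv\cdot\partial_lv)\,\psi^0 .
\]
By \eqref{eq:a}, \eqref{eq:pw1}, H\"older's inequality, and \eqref{eq:hardy1} on vertical lines, the right-hand side is bounded in absolute value by a constant times
\[
\int_{Z^+}|\nabla v|^p|\psi^0|\aleq\lambda\int_{Z^+}|\nabla v|^{p-1}\frac{|\psi^0|}{y_n}\aleq\lambda E^{p-1}\|\nabla\psi\| .
\]
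It remains to replace $a^{kl}F_k$ by $A(\nabla W)_l$ on the left. Since $A(F)=|v|^{p-2}|\nabla v|^{p-2}F$, the bounds \eqref{eq:a} and \eqref{eq:pw2} give
\[
|a^{kl}F_k-A(F)_l|\aleq\Big(r+\big||v|-|v|^{p-1}\big|\Big)|\nabla v|^{p-1}\aleq\delta\,|\nabla v|^{p-1}.
\]
Moreover, by \eqref{eq:A}, H\"older's inequality, and Lemma~\ref{la:potential},
\[
\int_{Z^+}|A(F)-A(\nabla W)|\,|\nabla\psi|\aleq E^{p-2}\|F-\nabla W\|\,\|\nabla\psi\|\aleq\lambda E^{p-1}\|\nabla\psi\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:comparison}]
Extend $W^0$ oddly and $W^1$ evenly in $y_n$. Since $W^0=0$ on $T$, this gives $W\in W^{1,p}(Z,V)$. Let $h$ be the unique minimizer of $\int_Z|\nabla h|^p$ in $W+W^{1,p}_0(Z,V)$. By minimality and Theorem~\ref{th:U},
\begin{equation}\label{eq:h}
\sup_{B(0,1/2)}|\nabla h|+[\nabla h]_{C^\beta(B(0,1/2))}\aleq\|\nabla W\|\aleq E .
\end{equation}
The map $(-h^0,h^1)(y',-y_n)$ is also a minimizer, so $h^0$ is odd and $h^1$ is even. Hence $\psi:=W-h$ is admissible in Lemma~\ref{la:equation}, and
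\[
\int_{Z^+}A(\nabla h)\cdot\nabla\psi=\frac12\int_ZA(\nabla h)\cdot\nabla\psi=0 .
\]
By \eqref{eq:A} and Lemma~\ref{la:equation},
\[
\|\nabla\psi\|^p\aleq\int_{Z^+}\big(A(\nabla W)-A(\nabla h)\big)\cdot\nabla\psi\aleq\delta\,E^{p-1}\|\nabla\psi\| .
\]
Since $\lambda\leq\delta\aleq\delta^{\frac1{p-1}}$, this and Lemma~\ref{la:potential} show that
\begin{equation}\label{eq:Fh}
\|F-\nabla h\|\aleq\delta^{\frac1{p-1}}E .
\end{equation}

To return from $F$ to $\nabla v$, put $H:=L_q^{\mathsf T}\nabla h$. From $L_v^{\mathsf T}F=|v|^2\nabla v$ we get
\[
\nabla v-H=(1-|v|^2)\nabla v+L_v^{\mathsf T}(F-\nabla h)+L_{v-q}^{\mathsf T}\nabla h .
\]
We bound the first term by \eqref{eq:pw2} and the second by \eqref{eq:Fh}. For the third we use \eqref{eq:pw2}, \eqref{eq:h}, and $\log y_n\in L^p(Z^+)$. Together with $|J-I|\aleq r$, this gives
\[
\|\nabla v\,J-H\|_{L^p(B^+(0,1/2))}\aleq\delta^{\frac1{p-1}}E .
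\]
Recall that $\nabla v\,J=s\,\nabla u\circ\Phi$ and $B(x,\kappa r)\subset\Phi(B(0,1/2))$. Thus $G:=s^{-1}H\circ\Phi^{-1}$ satisfies \eqref{eq:G2}. It satisfies \eqref{eq:G1} by \eqref{eq:h}.
\end{proof}

\section{The growth estimates}\label{s:growth}

We now iterate Proposition~\ref{pr:comparison} to control the mean oscillation
\[
\Osc(x,\rho):=\Big(\rho^{-n}\int_{D(x,\rho)}\big|\nabla u-(\nabla u)_{D(x,\rho)}\big|^p\Big)^{1/p}.
\]

\begin{proposition}[Growth estimates]\label{pr:growth}
There are $\epsilon,\alpha\in(0,1)$ and $R_1\in(0,R_0]$, depending only on $p$, $n$, $D$, such that the following holds. If a solution $u$ satisfies \eqref{eq:small} and $\ell:=\min\{R/8,R_1\}$, then
\begin{equation}\label{eq:campanato}
\Osc(x,\rho)\aleq\frac{\Lambda}{\ell}\Big(\frac\rho\ell\Big)^{\alpha}\qquad\text{for all }x\in\overline D\cap B(x_0,5R/8)\text{ and }0<\rho\leq\kappa\ell .
\end{equation}
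\end{proposition}

\begin{proof}
In the situation of Proposition~\ref{pr:comparison}, write $\nabla u=G+(\nabla u-G)$ on $D(x,\theta r)$, where $0<\theta\leq\kappa$. Then \eqref{eq:G1} and \eqref{eq:G2} give, with $C_1=C_1(p,n,D)$,
\begin{align}
E(x,\theta r)&\leq C_1\Big(\theta+\theta^{1-\frac np}(\lambda+r)^{\frac1{p-1}}\Big)E(x,r),\label{eq:step1}\\
\Osc(x,\theta r)&\leq C_1\Big(\theta^\beta+\theta^{-\frac np}(\lambda+r)^{\frac1{p-1}}\Big)\frac{E(x,r)}{r}.\label{eq:step2}
\end{align}
For \eqref{eq:step2} we also used that replacing the mean in $\Osc$ by the constant $G(x)$ costs at most a factor $2$. Define $\tau$, $\sigma$, $\alpha$ by
\[
\tau\Big(\beta+\frac np\Big)=\frac1{2(p-1)},\qquad\sigma:=\frac{\beta\tau}2<\frac14,\qquad\alpha:=\frac\sigma{1+\tau}.
\]

\emph{Decay of the energy.} Fix $\theta_0\in(0,\kappa]$ with $C_1\theta_0\leq\frac12\theta_0^{1-\sigma}$. Then fix $\epsilon\in(0,1)$ and $R_1\in(0,R_0]$ with
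\[
C_1\theta_0^{1-\frac np}\big(\epsilon^{\frac1p}+R_1\big)^{\frac1{p-1}}\leq\tfrac12\theta_0^{1-\sigma}.
\]
Let $x\in\overline D\cap B(x_0,3R/4)$ and $r\leq\ell$. By \eqref{eq:small}, condition \eqref{eq:lambda} holds with $\lambda=\epsilon^{1/p}$. So \eqref{eq:step1} gives $E(x,\theta_0r)\leq\theta_0^{1-\sigma}E(x,r)$. We iterate this starting from $E(x,\ell)\leq\Lambda$, and use $E(x,\rho)\leq\theta_0^{-n/p}E(x,r)$ for $\theta_0r\leq\rho\leq r$. The result is
\begin{equation}\label{eq:morrey}
E(x,r)\aleq\Lambda\,(r/\ell)^{1-\sigma}\qquad\text{for all }x\in\overline D\cap B(x_0,3R/4)\text{ and }0<r\leq\ell .
\end{equation}

\emph{Decay of the oscillation.} Let $x\in\overline D\cap B(x_0,5R/8)$ and $r=t\ell$ with $0<t\leq1$. Since $B(x,r)\subset B(x_0,3R/4)$, estimate \eqref{eq:morrey} shows that \eqref{eq:lambda} now holds with $\lambda=\min\{1,Ct^{1-\sigma}\}$. In particular $\lambda+r\aleq t^{1/2}$. We apply \eqref{eq:step2} with $\theta=\kappa t^\tau$. By the choice of $\tau$, both terms in the bracket are $\aleq t^{\beta\tau}=t^{2\sigma}$. By \eqref{eq:morrey}, $E(x,r)/r\aleq t^{-\sigma}\Lambda/\ell$. Therefore
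\[
\Osc(x,\kappa\ell\,t^{1+\tau})\aleq t^\sigma\Lambda/\ell\qquad\text{for }0<t\leq1,
\]
which is \eqref{eq:campanato}.
\end{proof}

\section{\texorpdfstring{$\epsilon$}{epsilon}-regularity: Proof of Theorem~\ref{th:main}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\epsilon$, $\alpha$, $\ell$ from Proposition~\ref{pr:growth} and put $K':=\overline D\cap B(x_0,5R/8)$. We prove the estimates with $\ell$ in place of $R$, and compare the two radii at the end.

\emph{The gradient.} This is Campanato's argument, cf.\ \cite[Chapter III]{G}. Write $\omega(\rho)$ for the right-hand side of \eqref{eq:campanato}. Let $x,y\in K'$ and $2|x-y|\leq\rho\leq\kappa\ell$. Then $D(y,\rho/2)\subset D(x,\rho)$ and $\rho^n\aleq|D(y,\rho/2)|$, so
\[
\big|(\nabla u)_{D(y,\rho/2)}-(\nabla u)_{D(x,\rho)}\big|\aleq\omega(\rho).
\]
Taking $y=x$ and summing over dyadic radii, we see that the means at $x$ converge as $\rho\to0$, and that the limit is within $C\omega(\rho)$ of $(\nabla u)_{D(x,\rho)}$. The limit is $\nabla u(x)$ if $x\in D$, and it defines $\nabla u(x)$ if $x\in\partial D$. The choices $\rho=\kappa\ell$ and $\rho=2|x-y|$ give, respectively,
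\begin{equation}\label{eq:gradl}
|\nabla u(x)|\aleq\frac\Lambda\ell,\qquad|\nabla u(x)-\nabla u(y)|\aleq\frac\Lambda\ell\Big(\frac{|x-y|}\ell\Big)^\alpha\qquad\text{for }x,y\in K'.
\end{equation}
For $2|x-y|>\kappa\ell$ the second bound follows from the first.

\emph{The map.} As $D$ is a smooth, bounded domain, any two points $x,y\in D$ are joined in $D$ by a path of length $\aleq|x-y|$. If $x,y\in K$ and $|x-y|\leq c\ell$, with $c=c(D)$ small, this path stays in $K'$. So $u$ extends continuously to $K$, and by \eqref{eq:gradl}
\[
|u(x)-u(y)|\aleq\Lambda\,|x-y|/\ell\qquad\text{for }x,y\in K\text{ with }|x-y|\leq c\ell .
\]
Since $\diam K\leq\min\{R,\diam D\}\aleq\ell$, a bounded number of open balls of diameter $c\ell$ cover $K$. Thus $u$ is bounded on $K$, and hence Lipschitz on all of $K$. Chaining these balls shows that $u$ has oscillation $\aleq\Lambda$ on each component of $K$. Consequently, on each component,
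\begin{equation}\label{eq:ul}
|u(x)-u(y)|\aleq\Lambda\,(|x-y|/\ell)^\alpha .
\end{equation}

\emph{The radius.} If $R\leq2\diam D$, then $R\aleq\ell$, and \eqref{eq:gradl}, \eqref{eq:ul} are the desired estimates. If $R>2\diam D$, then $K=\overline D$ is connected, and we show that $u$ is constant. Let $b\in\Sph^{N-1}$ be a boundary value of $u$. After decreasing $\epsilon$, estimate \eqref{eq:ul} gives $|u-b|\leq1/4$ in $\overline D$. The map $\phi:=(u\cdot b)\,u-b$ is admissible in \eqref{eq:weak}, and
\[
\nabla u\cdot\nabla\phi=(u\cdot b)|\nabla u|^2+(b\cdot\partial_ku)(u\cdot\partial_ku)\geq\big(1-2|u-b|\big)|\nabla u|^2\geq\tfrac12|\nabla u|^2 .
\]
Hence $\int_D|\nabla u|^p=0$, and \eqref{eq:maingrad} and \eqref{eq:mainu} hold trivially.
\end{proof}

\end{document}
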